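# Kaluza–Klein spectrum and stability of non-supersymmetric AdS₇ vacua

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the scalar spectrum, at all Kaluza–Klein levels, of the non-supersymmetric AdS₇ vacua of massive type IIA supergravity with regular poles and backreacted D8 branes. One closed formula expresses every mass through the spin-2 eigenvalues. Among the bulk modes and the abelian brane modes, the only tachyons are triplets with $m^2L^2=-12$, one for each abelian flavor symmetry of the supersymmetric parent. The vacua with a single D8 on each side, which had survived the earlier perturbative tests, are therefore unstable. On the other hand, a weakly coupled family with one O8⁺ plane and no D-branes has $m^2\ge0$ for all scalars, and is perturbatively stable.

## 1. Introduction

Whether interacting unitary CFTs exist in six dimensions without supersymmetry is an open question. Apruzzi, Dibitetto and Tizzano [1] proposed holographic candidates. Every supersymmetric AdS₇ solution of massive IIA [2,3] has a non-supersymmetric partner [4], reached by an RG flow. Their evidence for its perturbative stability was the spectrum of ten scalars in a 7d gauged supergravity, together with the spin-2 tower [5].

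Later work, motivated by the conjecture of [6], found instabilities. D6 positions are tachyonic [7], and probe M5 branes are repelled in the massless case [8]. The most complete analysis is that of Apruzzi, De Luca, Gnecchi, Lo Monaco and Tomasiello [9]. Using a 7d model and brane polarization, they found tachyons in all vacua without orientifolds, except those with a single D8 on each side. They also found a decay through NS5 bubbles. The scalar Kaluza–Klein (KK) problem was left unsolved, and recent work still uses 7d models with finitely many fields [10].

The aim of this paper is to solve that problem. Let $\ell$ be the SU(2) spin of a KK graviton and $M$ its mass. We will show that the scalars of spin $j$ associated with it have

$$m^2L^2=M^2L^2+12+6\,\ell(\ell+1)-6\,j(j+1).\tag{1.1}$$

The same formula covers two further towers that contain no graviton, and we determine all multiplicities. There are two consequences.

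* *A vacuum with $n$ D8 stacks has exactly $n-1$ tachyonic triplets among its bulk and abelian brane modes.* This settles the case left open in [9].
* *A family of vacua with one O8⁺ plane is perturbatively stable at all KK levels.* We know of no earlier non-supersymmetric AdS₇ vacuum for which this has been shown.

We work in classical supergravity with localized sources. Poles carrying D6 branes or O6 planes are not treated, and we make no claim of non-perturbative stability.

Our method builds on several earlier ideas. Malek and Samtleben developed KK spectroscopy in exceptional field theory [11], which has since been used to prove the perturbative stability of AdS₄ vacua [12] and extended beyond consistent truncations [13]. The half-maximal structure of the AdS₇ vacua is due to [14], and the rewriting of the potential in terms of its intrinsic torsion to [15]. The cancellation of a brane tension against a Bianchi identity is familiar from [16]. The new steps are an operator algebra that diagonalizes the fluctuations for an arbitrary background in the family, and its extension to the D8 fields.

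This paper is organized as follows. Section 2 presents the vacua and the potential, and section 3 derives the mass operator. Section 4 gives the spectrum, and section 5 discusses stability. We conclude in section 6. The calculations are collected in four appendices.

## 2. AdS₇ vacua and their half-maximal structure

### 2.1 The 10d solutions

A solution is specified by a function $\alpha(z)$ on an interval. The function $r\equiv-\alpha''$ is continuous, concave, piecewise linear and positive in the interior. At the two regular poles $\alpha=r=0$. The kinks $z_1<\dots<z_n$ of $r$ are D8 stacks, which we also call walls. The non-supersymmetric solution reads [4,9]

$$\frac{ds^2}{\pi}=12\sqrt{\frac{\alpha}{r}}\,ds^2_{{\rm AdS}_7}+\sqrt{\frac r\alpha}\Big(dz^2+\frac{\alpha^2\,ds^2_{S^2}}{\alpha'^2+\alpha r}\Big),\qquad e^{\Phi}=\frac{162\pi^{5/2}(\alpha/r)^{3/4}}{\sqrt{\alpha'^2+\alpha r}},\tag{2.1}$$

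with $B=\pi\big(\frac{\alpha\alpha'}{\alpha'^2+\alpha r}-z\big){\rm vol}_{S^2}$, $F_{(0)}=r'/162\pi^3$ and $F_{(2)}=F_{(0)}B+\frac{zr'-r}{162\pi^2}{\rm vol}_{S^2}$.

We treat it together with its parent by setting $q\equiv X^{-5}$, where $X$ is the scalar of minimal 7d supergravity. Thus $q=1$ is supersymmetric and $q=2$ is (2.1).

The KK gravitons correspond to the regular solutions of [5,9]

$$-(\alpha^2\psi')'+\ell(\ell+1)\,\alpha'^2\psi=\tfrac12\nu\,\alpha r\,\psi .\tag{2.2}$$

At $q=2$ their masses are $M^2L^2=6\nu+12\ell(\ell+1)$. The lowest mode is $\psi=\alpha^\ell$, with $\nu=2\ell$.

### 2.2 Frames and torsion

We use SL(5) generalized geometry, in the conventions of appendix A. The 7d scalars and the warp factor are encoded in a frame $E_a$, $a=1,\dots,5$, defined up to local SO(5). It determines a density $\mu=(\det E)^{1/3}$, a dual frame $e^a$ and generalized vectors $J_{ab}=E_a\wedge E_b/\mu$. Its torsion is defined by

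$$dE_a=F_{ab}\,e^b,\qquad de^c=\tfrac12G^{c|ab}J_{ab}.$$

Up to a total derivative, the Lagrangian contains $\mu(\bar R-V)$, where $\bar R$ is the 7d curvature and [17,18]

$$V=2F_{ab}F_{ba}-F_{ab}F_{ab}-\tfrac12(F_{aa})^2+\tfrac12G^{c|ab}G^{c|ab}-\tfrac12G^{b|ab}G^{c|ac}.\tag{2.3}$$

Split $a=(i,5)$. Anti-self-dual $4\times4$ matrices generate ${\rm SU}(2)_S$. Self-dual ones generate ${\rm SU}(2)_R$ and are spanned by $I_u$, with $I_uI_v=-\delta_{uv}+\epsilon_{uvw}I_w$. A frame modulo ${\rm SU}(2)_S$ is a half-maximal structure.

Our vacua have $\mu=\alpha r$ and constant singlet intrinsic torsion [14], as we check in appendix B. This means that there is an ${\rm SU}(2)_S$ connection $D_{ab}$, anti-self-adjoint with respect to $\mu$, such that for $C=C^aE_a$ and $B=B_ae^a$

$$(dC)_c=D_{bc}C^b+Y_{cb}C^b,\qquad (dB)^{ab}=\tfrac12\epsilon^{abcde}D_{cd}B_e,\qquad Y={\rm diag}(1,1,1,1,q).\tag{2.4}$$

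In these units $V=-30/L^2$ gives $L^2=4$ for $q=1$ and $L^2=3$ for $q=2$.

We parametrize the 14 scalar fluctuations $h=(s,w,\phi)$ by

$$E'_i=e^{s}(e^{\phi})_{ij}E_j,\qquad E_5'=e^{-4s}(E_5+w_iE_i),\qquad \phi=I_u\phi_u,\tag{2.5}$$

where the $\phi_u$ are anti-self-dual matrices. The kinetic term is $-\|\partial_\mu h\|^2$, with $\|h\|^2=\int\mu\,(20s^2+\frac12w^2+|\phi_u|^2)$ and $|\chi|^2=\chi_{ij}\chi_{ij}$.

### 2.3 The potential in the presence of D8 branes

Diffeomorphisms and $B$-field gauge transformations can be used to freeze the position and the abelian gauge field of each stack. The fluctuations are then continuous across the walls, and the branes add only their DBI energy to the potential.

Appendix B uses the Bianchi identities to rewrite (2.3) as

$$\int\mu V+\int\tau=\int\mu\,V_{1/2},\qquad \tau\equiv f''\,E_5^z\sum_a(e^a_4)^2,\qquad f\equiv-\frac{r}{4\sqrt q}.\tag{2.6}$$

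Here $V_{1/2}$ depends only on the intrinsic torsion, and $\tau$ is a positive measure supported on the walls.

Let $e^{2A}$ be the warp factor. The component $e^a_4$ is the gauge parameter of $B_{\mu\nu}$, and $E_a^z$ is that of $C_{(5)}$ on the sphere. Their norms are the tensions of a string and of a wrapped D4:

$$\sum_a(e^a_4)^2\propto e^{4A},\qquad \sum_a(E_a^z)^2\propto e^{6A-2\Phi}\det(g+B)_{S^2}.$$

The DBI density is therefore proportional to $f''\sum_a(e_4^a)^2\,[\sum_a(E^z_a)^2]^{1/2}$. The background has $E_i^z=0$, and (2.5) preserves this to all orders. So the DBI density is a constant multiple of $\tau$.

The constant is 1. Indeed, the background is a stationary point both of the full action and of the action built from $V_{1/2}$, but not of $\int\tau$. Hence *the exact potential, branes included, is $\int\mu V_{1/2}$.*

## 3. The linearized problem

### 3.1 First-order operators

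Let $\mathcal W$ be the space of vectors $w_i$, and $\mathcal A$ that of anti-self-dual matrices $\chi_{ij}$. Set $\nabla_i=D_{i5}$, and split $D_{ij}$ into its self-dual part $(I_u)_{ij}\partial_u$ and its anti-self-dual part $\bar D_{ij}$. Define

$$R=I_u\partial_u,\qquad (Tw)_i=\bar D_{ij}w_j,\qquad \beta^\dagger w=\tfrac12(\nabla_iw_j-\nabla_jw_i)^-,$$

$$\mathcal N=\nabla\nabla^\dagger+\sum_u(I_u\nabla)(I_u\nabla)^\dagger .$$

The SU(2) isometry acts as $\partial_u$ on functions and on $\mathcal A$, and as $\partial_u+\frac12I_u$ on $\mathcal W$. We call $\partial_u$ the orbital spin and write $\mathcal C=-\partial_u\partial_u$. On $\phi_u$ we also need $(K\phi)_u=\epsilon_{uvw}\partial_v\phi_w$. The total spin $j$ obeys

$$j(j+1)=\mathcal C+\tfrac34-R\ \ \text{on }\mathcal W,\qquad j(j+1)=\mathcal C+2-2K\ \ \text{on }\phi_u .\tag{3.1}$$

The operator $T$ commutes with $I_u$ and $\partial_u$. Covariance of $\nabla$ gives $R\nabla=I_u\nabla\partial_u+\frac32\nabla$. On functions of spin $\ell$, the equation $\nabla^\dagger\nabla\psi=q\nu\psi$ is (2.2).

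From (2.4) we have

$$d(\psi E_5)=q\psi e^5-\nabla_i\psi\,e^i,\qquad d(w_iE_i)=(\nabla\!\cdot\! w)\,e^5+(\varsigma w)_ie^i,\qquad \varsigma\equiv1-R-T .$$

Moreover $d(\psi e^5+w_ie^i)$ has components $*(D\psi-{\rm curl}\,w)$ along $J_{ij}$ and $(T-R)w$ along $J_{i5}$, where $({\rm curl}\,w)_{ij}=\nabla_iw_j-\nabla_jw_i$. So $d^2=0$ gives

$$\beta^\dagger\nabla=-\tfrac q2\bar D,\qquad \nabla\!\cdot\! I_u\nabla=-2q\,\partial_u,\qquad T\nabla=R\nabla,\tag{3.2}$$

$$T^2-T=R^2-R=\mathcal C,\qquad 2\beta^\dagger\varsigma\,w=\bar D\,\nabla\!\cdot\! w .\tag{3.3}$$

The Bianchi identity (A.3), with $C=E_5$ and $B=B'=w_ie^i$, gives

$$\int\mu\,|{\rm curl}^-w|^2+2\int\tau\,w_4^2=\int\mu\Big[\sum_u(\nabla\!\cdot\! I_uw)^2+2q\,w\cdot(R-T)w\Big].$$

The wall term suggests enlarging $\mathcal A$. *From now on an element of $\mathcal A$ also includes one function $\chi_{\rm wall}$ on each wall*, with norm $\frac12\int\tau\chi_{\rm wall}^2$. We set $(\beta^\dagger w)_{\rm wall}=w_4$ and $(\bar D\psi)_{\rm wall}=0$, and let $\beta$ be the adjoint of $\beta^\dagger$.

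Equations (3.2) and (3.3) still hold, because $(dC)_4=0$ implies $(\nabla\psi)_4=(\varsigma w)_4=0$. The Bianchi identity becomes

$$4\beta\beta^\dagger=\mathcal N-\nabla\nabla^\dagger+2q(R-T).\tag{3.4}$$

Two useful consequences are $\beta\bar D=(R-\frac32)\nabla$ and $\bar D^\dagger\bar D=4\mathcal C$ on functions.

### 3.2 Decomposition into blocks

These relations split all fields into finite-dimensional invariant blocks.

Start from a normalized multiplet of eigenfunctions $\psi$ with labels $(\nu,\ell)$, and take the span of $\nabla\psi$ and $I_u\nabla\psi$. By (3.2),

$$\mathcal N=q(\nu+3-2T)\tag{3.5}$$

holds on $\nabla\psi$. It then holds on the whole span, since both sides commute with $I_u$.

The vector $\nabla\psi$ has total spin $\ell$ and $R=T$. Its two components therefore have $T=\ell+\frac32$ and $T=\frac12-\ell$, with orbital spins $\ell\pm\frac12$. From $\langle\nabla\psi,R\nabla\psi\rangle=q[\frac32\nu-2\ell(\ell+1)]$, their squared norms are

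$$\frac{q(\ell+1)(\nu-2\ell)}{2\ell+1},\qquad \frac{q\,\ell\,(\nu+2\ell+2)}{2\ell+1}.$$

Acting with $I_u$ produces partners of total spin $\ell+1$ and $\ell-1$, on which $R=1-T$.

Now apply $\beta^\dagger$, which maps total spin to orbital spin $k$. On the spin $\ell\pm1$ vectors, (3.4) is diagonal. On the spin $\ell$ vectors, (3.3) shows that the image of $\beta^\dagger$ is spanned by $\bar D\psi$, so its eigenvalue is the trace of (3.4). In all three cases

$$4\beta^\dagger\beta=q\big[\nu+2+3\ell(\ell+1)-3k(k+1)\big],\qquad k=\ell+1,\ \ell,\ \ell-1 .\tag{3.6}$$

For the lowest mode, $\nu=2\ell$, the first component of $\nabla\psi$ vanishes. We call this block $\mathsf B_\ell$. For every other mode, positivity of (3.6) at $k=\ell+1$ forces $\nu\ge6\ell+4$. We call these blocks $\mathsf L_\ell$.

The part of $\mathcal W$ not yet accounted for is $\ker\mathcal N$. There (3.4) requires $R-T\ge0$ for both values of $R$, so $T$ is the lower root of (3.3). Write $T=\frac12-\ell$. Then (3.5) and (3.6) hold with $\nu=-2\ell-2$ and $k=\ell-1$. We call this block $\mathsf C_\ell$.

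The remaining part of $\mathcal A$ is $\ker\beta$. Writing its orbital spin as $k=\ell-1$, (3.6) holds with $\nu=-6\ell-2$. We call this block $\mathsf D_\ell$.

The two kernels are computed in appendix D. On every block, the matrices of all our operators depend only on $\nu$, $\ell$ and $q$.

### 3.3 The mass operator

A generalized vector $\Lambda$ acts on the scalars by a first-order operator, $\delta h=\mathcal G\Lambda$. Explicitly, $\delta h_{cd}$ is the symmetric traceless part of $-D_{ce}\Lambda^{de}+\Lambda^{de}Y_{ec}$, with $h_{i5}=w_i/2$. The components of $\mathcal G^\dagger h$ are

$$\begin{aligned}
\Gamma^+&=I_u\big(2\partial_us+\tfrac12\bar D^\dagger\phi_u+\tfrac14\nabla\!\cdot\! I_uw\big),\\
\Gamma^-&=2\bar Ds-2\partial_u\phi_u+\beta^\dagger w,\\
\Gamma^0&=-3\nabla s+{\rm div}\,\phi+\tfrac12(q-\varsigma)w,\qquad {\rm div}\,\phi\equiv I_u\beta\phi_u .
\end{aligned}\tag{3.7}$$

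As in [11], the physical scalars are those with $\Gamma=0$. To see this, note that gauge invariance fixes the coupling to the vectors to be $-\|\partial_\mu h-\mathcal GA_\mu\|^2$, so that mixing is proportional to $\Gamma$. The only other mixing is with the trace of the 7d metric. Invariance under 7d diffeomorphisms that depend on the internal coordinates makes it proportional to the internal divergence of $\Gamma$. Modes with $\Gamma=0$ thus decouple, while those in the image of $\mathcal G$ are eaten by vectors and gravitons.

On physical modes we may replace the second variation $V^{(2)}$ by

$$\widetilde V=V^{(2)}+\|\Gamma^+\|^2+\|\Gamma^-\|^2+2\|\Gamma^0\|^2 .$$

Appendix C gives, for $q=1,2$,

$$\widetilde V=20\langle s,\mathcal M_ss\rangle+\tfrac12\langle w,\mathcal M_ww\rangle+\langle\phi,\mathcal M_\phi\phi\rangle+2(q-2)\langle5\nabla s+{\rm div}\,\phi,\,w\rangle,\tag{3.8}$$

where

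$$\begin{aligned}
\mathcal M_s&=\nabla^\dagger\nabla+4\mathcal C+6q-8,\\
\mathcal M_w&=\mathcal N+4\mathcal C+q^2-3+q(R-T),\\
\mathcal M_\phi&=4\beta^\dagger\beta+4\mathcal C-2q(1-K).
\end{aligned}\tag{3.9}$$

*The mixing term vanishes at the non-supersymmetric point.*

### 3.4 Restoring the brane fields

So far the branes were frozen, which corresponds to $(\phi_u)_{\rm wall}=0$. We now show that the three functions $(\phi_u)_{\rm wall}$ are the D8 scalars, and that (3.7)–(3.9) hold with them included.

*Kinetic term.* Consider the gauge transformation $\Lambda=\omega_iJ_{i5}$, and let $\lambda^2=q\alpha/2r$. It displaces a brane by $\delta z=-2\lambda\omega_3$. It also shifts the brane gauge field by a one-form of length $2\lambda(\omega_1^2+\omega_2^2)^{1/2}$ on the unit sphere.

By appendix A, $e^{2A}g^{zz}=4\lambda^2$, and the open-string metric on the sphere is $4\lambda^2e^{-2A}ds^2_{S^2}$. The DBI kinetic term is therefore $-\frac12\int\tau\sum_{i\le3}(\partial_\mu\omega_i)^2$.

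In the bulk the same transformation is $\delta\phi_u=-\beta^\dagger I_u\omega$. Its wall component is $-(I_u\omega)_4$, with squared norm $\frac12\int\tau\sum_{i\le3}\omega_i^2$. So the enlarged norm is exactly the physical one.

The generalized vectors $J_{ij}$ neither displace the brane nor shift its gauge field. The wall component of a gauge parameter in $\mathcal A$ is the parameter of the brane U(1). Finiteness of $\|\beta\phi_u\|$ ties the brane fields to the jumps of the bulk fields.

*Potential.* Take the second variation of $\int\mu(V_{1/2}-\bar R)$ with respect to $h$ and an overall rescaling $\sigma$ of the frame. It is built from the operators of section 3.1, so we can read it on the enlarged space. The resulting quadratic form is the true one when the wall components vanish.

It is also gauge invariant. On each block, invariance is an identity between matrices that depend only on $\ell$, $q$ and, algebraically, on $\nu$. The eleven-dimensional ${\rm AdS}_7\times S^4$ vacua with $q=1,2$ have the same torsion (2.4) and no walls, so the identity holds for the blocks that occur there. These include:

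* all $\mathsf B_\ell$;
* all $\mathsf C_\ell$ and $\mathsf D_\ell$, obtained by coupling the ${\rm SU}(2)_S$ index of $w$ or $\chi$ to a lowest harmonic with maximal spin;
* $\mathsf L_\ell$ with $\nu=t(t+3)-4\ell(\ell+1)$, for every integer $t>2\ell$.

An algebraic identity valid for infinitely many $\nu$ is valid for all $\nu$. Since the wall components can always be gauged away, the enlarged form equals the true second variation.

## 4. Holographic description

### 4.1 The mass formula

Set $q=2$, and eliminate $R$ and $K$ from (3.9) using (3.1). With (3.3), (3.5) and (3.6) we get

$$\mathcal M_w=2\nu+6(T^2-2T)+\tfrac{17}2-2j(j+1),\qquad \mathcal M_\phi=4\beta^\dagger\beta+6k(k+1)-2j(j+1).$$

Both values of $T$ give $T^2-2T=\ell(\ell+1)-\frac34$. Hence $\mathcal M_s$, $\mathcal M_w$ and $\mathcal M_\phi$ all equal $2\nu+6\ell(\ell+1)+4-2j(j+1)$.

All fields of given spin in a block are thus degenerate, and the condition $\Gamma=0$ affects only the multiplicities. Multiplying by $L^2=3$,

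$$\boxed{\,m^2L^2=6\nu+18\,\ell(\ell+1)-6\,j(j+1)+12\,}\tag{4.1}$$

which is (1.1).

### 4.2 Operator spectrum

The dual operators have dimension $\Delta=3+\sqrt{9+m^2L^2}$. The multiplicities, derived in appendix D, are listed in table 1.

| Block | $\nu$ | Copies | Physical spins $j$ | Lowest $m^2L^2$ |
|---|---|---|---|---|
| $\mathsf L_\ell$, $\ell\ge0$ | $\ge6\ell+4$ | one per excited level of (2.2) | $(\ell\otimes2)\oplus\ell\oplus\ell$ | $>12\ell(\ell+2)$ if $\nu>6\ell+4$ |
| $\mathsf B_\ell$, $\ell\ge0$ | $2\ell$ | 1 | $(\ell\otimes2)_{\le\ell}\oplus\ell$ | $12(\ell+1)^2$ |
| $\mathsf C_\ell$, $\ell\ge1$ | $-2\ell-2$ | 1 | $(\ell\otimes2)_{\le\ell}$ | $12\ell^2$ |
| $\mathsf D_\ell$, $\ell\ge2$ | $-6\ell-2$ | $n$ | $\ell\oplus(\ell-2)$ | $12\ell(\ell-2)$ |
| $\mathsf D_1$ | $-8$ | $n-1$ | $1$ | $-12$ |

*Table 1: The scalar spectrum of (2.1). Representations are labeled by spin, and the subscript keeps spins up to $\ell$. If $\nu=6\ell+4$ exactly, one state with $j=\ell+2$ and one with $j=\ell$ are absent, and the remaining masses are positive.*

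The only negative mass squared is in $\mathsf D_1$. The only massless scalars are the quintets in $\mathsf D_2$.

We can check (3.8) against known results in three ways.

1. The blocks $\mathsf B_0$ and $\mathsf D_2$ contain spins $0$, $2$ and $0$. They have $m^2L^2=-8,16,40$ at $q=1$, and $12,0,36$ at $q=2$. Together with three Goldstone modes, these are the ten scalars of [1].
2. The block $\mathsf D_1$ has $m^2L^2=-8$ at $q=1$. This is a $\Delta=4$ moment map, and the multiplicity $n-1$ equals the number of massless abelian vectors found in [19].
3. At $q=1$ the mixing term matters. On the singlets of $\mathsf L_0$ the mass matrix is
$$\nu+\begin{pmatrix}-2&x&0\\x&1&y\\0&y&6\end{pmatrix},\qquad x^2=\tfrac52\nu,\quad y^2=\tfrac32(\nu-4).$$
Its eigenvalues are $\nu+3$, which is the Goldstone mode, and $\nu+1\pm\sqrt{4\nu+9}$. The latter give $\Delta=\Delta_{\rm graviton}\pm2$, as superconformal symmetry requires.

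## 5. Stability of the non-supersymmetric vacua

### 5.1 Vacua with D8 branes

The Breitenlohner–Freedman bound is $m^2L^2\ge-9$. By table 1, *every vacuum (2.1) with at least two stacks is perturbatively unstable.*

The tachyons are explicit. Choose two consecutive stacks and a constant vector $c_u$. Between the stacks take

$$\phi_u=\frac{c_u}{r^2}\,({\sf e}^{12}-{\sf e}^{34}),\qquad s=w=0,\tag{5.1}$$

and set the bulk fluctuation to zero elsewhere. Here ${\sf e}^{ij}$ is the antisymmetric matrix with entry 1 in position $(i,j)$, in the frame (A.4). The two jumps fix the displacements and gauge fields of the stacks.

With a single D8 on each side, (5.1) is supported in the region with $F_{(0)}=0$. There it is locally the known tachyon of the SO(4) vacuum of maximal 7d supergravity [20]. It is a joint fluctuation of the bulk and of both branes, so it is not captured by the probe analysis of [9].

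A vacuum with only one stack contains at least two coincident D8 branes, because $F_{(0)}$ changes sign across it. The non-abelian tachyon of [9] then applies. Its mass, $-12$, agrees with the limit of (5.1) as two walls collide.

### 5.2 A perturbatively stable vacuum

To avoid tachyons we need a parent without flavor symmetry. Take

$$\alpha=108\pi^2z\,(3N^2-z^2),\qquad 0\le z\le N,\qquad 2\pi F_{(0)}=8 .\tag{5.2}$$

There is a regular pole at $z=0$ and an O8⁺ plane at $z=N$, where $\alpha'=0$. The supersymmetric solution belongs to the class constructed in [21]. It is dual to the quiver

$$\mathfrak{su}(8)-\mathfrak{su}(16)-\dots-\mathfrak{su}(8N-8)-\mathfrak{so}(8N).$$

By (2.1), the curvature is of order $1/N$ and $e^\Phi$ is of order $N^{-1/2}$, up to and including the O8⁺. Supergravity is therefore reliable at large $N$.

On the covering space, the O8⁺ has the tension and charge of 16 D8 branes and carries no fields. Its spectrum is thus the orientifold-even part of table 1 with $n=1$.

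The projection reverses $z-N$, $B$ and $C_{(3)}$, and acts on the frame as ${\rm diag}(-1,-1,-1,-1,1)$. Hence $s$ and the bulk $\phi_u$ are even functions of $z-N$, while $w$ is odd and the wall fields are removed. By appendix D, what survives is:

* all $\mathsf B_\ell$;
* the $\mathsf L_\ell$ with $\psi'(N)=0$;
* one $\mathsf D_\ell$ for each $\ell\ge2$.

There is no $\mathsf D_1$. *Every scalar has $m^2\ge0$.* One quintet is massless and all other scalars are massive. The lightest singlet has $\Delta=3+\sqrt{21}$.

Fields with spin cannot destabilize the solution. The spin-2 masses are non-negative by (2.2). For transverse vectors, 7d diffeomorphisms remove the mixing with the metric and leave the constraint that $A_\mu$ has no internal divergence. Their mass term is then $\|\mathcal GA\|^2\ge0$. Transverse two-forms and three-forms descend from the 10d gauge potentials alone. Their energy is a sum of squares of field strengths, to which the Chern–Simons term does not contribute.

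We conclude that *the non-supersymmetric vacuum defined by (5.2) is perturbatively stable for every $N$* in classical supergravity.

### 5.3 Non-perturbative stability

Our result does not exclude tunneling. The positive energy argument of [1] concerns the minimal 7d theory, which does not contain flux-changing branes. The NS5 bubbles of [9] have a charge-to-tension ratio that is larger than one and independent of $\alpha$. We have not analyzed them in the presence of the O8⁺, but we see no reason for it to remove this channel. We expect (5.2) to be metastable.

## 6. Conclusions

We have extended the ten masses of [1] to the full scalar KK spectrum, with backreacted D8 branes included. The answer depends on the background only through the spin-2 eigenvalues and the number of stacks.

The only tachyons in this spectrum descend from moment maps of the supersymmetric parent. They destabilize the vacua that had survived in [9]. The O8⁺ family has no moment maps, and it realizes the perturbative stability proposed in [1] at all KK levels, with no relevant single-trace scalar operator.

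Two problems remain. One is to extend the analysis to poles with D6 branes or O6 planes, where boundary conditions must be chosen at a singularity. The other is to compute the decay rate of (5.2), which decides whether it can define a CFT.

## Appendix A: Massive IIA in SL(5) variables

Coordinate indices split as $(m,4,5)$, where $m=1,2,z$ and $1,2$ refer to an orthonormal frame $\hat e_{1,2}$ on the unit sphere. We twist by the reference fluxes $H_{(3)}=dz\wedge{\rm vol}_{S^2}$, $F_{(2)}=f\,{\rm vol}_{S^2}$ and $F_{(0)}=f'$. The derivatives of the tensor hierarchy, including the Romans deformation [18], are

$$(dC)_m=-\partial_mC^5,\qquad (dC)_4=0,\qquad (dC)_5=\partial_mC^m-C^5,\tag{A.1}$$

$$\begin{aligned}(dB)^{mn}&=-\epsilon^{mnp}\partial_pB_4,& (dB)^{m4}&=-\epsilon^{mnp}\partial_nB_p-f\delta^m_zB_4,\\ (dB)^{45}&=f'B_4,& (dB)^{m5}&=0 .\end{aligned}\tag{A.2}$$

The vector part of a generalized vector is $\Lambda^{m5}$, and its one-form part is $\Lambda^{mn}$. Direct substitution gives $d^2C=0$ and

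$$\int\Big[\tfrac14\epsilon_{abcde}C^a(dB)^{bc}(dB')^{de}+(dC)_a(dB)^{ab}B'_b\Big]=\int f''\,C^zB_4B'_4 .\tag{A.3}$$

The potential (2.3) is that of [17], in our normalization. It remains the supergravity potential when $F_{(0)}$ jumps, for two reasons.

First, in the standard triangular IIA frame, $F_{(0)}$ enters (2.3) pointwise through $|F_{(0)}|^2$ and $|F_{(2)}|^2$, as it does in ten dimensions.

Second, a jump does not spoil local SO(5) invariance. Put $x^a=e^a_4$, $\tilde x^a=e^a_5$ and $n_{ab}=J_{ab}^{z5}$. A rotation $\Omega$ leaves a wall term proportional to

$$\epsilon^{abdef}n_{de}\Omega_{fc}\big[2x^cx^a\tilde x^b-\delta^{cb}(x^a\,x\!\cdot\!\tilde x-\tilde x^ax^2)\big].$$

Since $n$ is a simple bivector and $x^an_{ab}=0$, we can align $x$ with the 4 axis and $n$ with the 35 plane. The two terms then cancel.

The background frame is, with $c=\sqrt{2\alpha r}$,

$$E_{1,2}=c\,\hat e_{1,2},\qquad E_3=c\,\partial_5,\qquad E_4=cf\,\partial_4,\qquad E_5=\sqrt q\,(\alpha\partial_z+\alpha'\partial_5).\tag{A.4}$$

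It has $\mu=\alpha r$. The dual frame, normalized by $e^a\cdot E_b=\mu\delta^a_b$, is

$$e^{1,2}=\tfrac c2\hat e^{1,2},\qquad e^3=\tfrac c2\big(dx^5-\tfrac{\alpha'}\alpha dz\big),\qquad e^4=\tfrac c{2f}dx^4,\qquad e^5=\tfrac r{\sqrt q}dz .$$

The non-zero vector parts are $2\hat e_{1}$ for $J_{13}$, $2\lambda\frac{\alpha'}{\alpha}\hat e_{1}$ for $J_{15}$, the same with $1\to2$, and $-2\lambda\partial_z$ for $J_{35}$. Only $J_{15}$ and $J_{25}$ have one-form parts along the sphere, of length $2\lambda$.

Summing products of these parts gives $e^{2A}g^{-1}$, $e^{2A}g^{-1}B$ and $e^{2A}(g-Bg^{-1}B)$. In particular

$$e^{2A}=4\lambda,\qquad e^{2A}g^{zz}=4\lambda^2,\qquad e^{2A}g^{11}=4+4\lambda^2\frac{\alpha'^2}{\alpha^2},\qquad |B_{12}|=\frac{\alpha|\alpha'|}{\alpha'^2+2\alpha r/q}.$$

Together with $\mu\propto e^{5A-2\Phi}\sqrt{g_3}$, this reproduces the solutions of section 2.1 up to constant rescalings.

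## Appendix B: Half-maximal form of the potential

Decompose the torsion as

$$F_{ij}=y_{ij}+\tfrac12\theta_{ij},\qquad F_{5i}=a_i,\qquad F_{i5}=b_i,\qquad F_{55}=\hat q,$$

$$G^{j|i5}=\tilde y_{ij}+\tfrac12\tilde\theta_{ij},\qquad G^{5|ij}=\gamma_{ij},\qquad G^{5|i5}=g_i,\qquad G^{k|ij}=H_{k|ij},$$

with $y,\tilde y$ symmetric and $\theta,\tilde\theta$ antisymmetric. Write $H^+_{k|ij}=(I_u)_{ij}\eta_{u,k}$ and $t_i=H_{k|ik}$.

The divergence of $J_{ab}$ appears in both $F$ and $G$, so that $G^{c|ab}+\text{cyclic}=\epsilon^{abcde}F_{de}$. This gives

$$\tilde\theta=\gamma-*\theta,\qquad t=2I_u\eta_u+b-a .\tag{B.1}$$

We need three Bianchi identities. Let

$$\begin{aligned}\mathcal B_1&=\tfrac12\gamma\cdot*\gamma+a\cdot g,\\ \mathcal B_2&=\tfrac12H\cdot*H+a\cdot t-\hat q\,{\rm tr}\,\tilde y,\\ \mathcal B_3&=y\cdot\tilde y+\tfrac14\theta\cdot\tilde\theta+b\cdot g+\tfrac12\theta\cdot*\theta .\end{aligned}$$

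Equation (A.3), with $C=E_5$ and $B=B'=e^5$ or $e^k$, gives

$$\int\mu\mathcal B_1=\int f''E_5^z(e^5_4)^2,\qquad \int\mu\mathcal B_2=\int f''E^z_5\sum_k(e^k_4)^2 .$$

The $J_{i5}$ component of $d^2E_i=0$, summed over $i$ and integrated by parts, gives $\int\mu\mathcal B_3=0$.

For the frames (2.5), $e^5$ stays proportional to $dz$, so $e^5_4=0$ and $g=0$. Therefore $V_{1/2}\equiv V+\frac32\mathcal B_1+\mathcal B_2-2\mathcal B_3$ satisfies (2.6). Substituting (B.1),

$$\begin{aligned}V_{1/2}={}&|y_0-\tilde y_0|^2-4\hat p^2-4\hat p\hat q+\tfrac12\hat q^2-|\theta^+|^2-\theta^+\!\cdot\gamma^++\tfrac32|\gamma^+|^2\\&+4|\eta_u|^2-\tfrac43|I_u\eta_u|^2-\tfrac32v^2+6\,a\cdot v-\tfrac52a^2 .\end{aligned}\tag{B.2}$$

Here $\hat p=\frac14{\rm tr}(y+\tilde y)$, $v=b+\frac23I_u\eta_u$, and the subscript 0 denotes the traceless part.

A connection $\Omega_{ab}$ shifts the torsion by

$$\delta F_{ac}=(\Omega_{bc})_{ab},\qquad \delta G^{c|ab}=-\tfrac12\epsilon^{abdef}(\Omega_{de})_{fc}.\tag{B.3}$$

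If $\Omega$ takes values in $\mathfrak{su}(2)_S$, the invariants are $y_0-\tilde y_0$, $\hat p$, $\hat q$, $\theta^+$, $\gamma$, $a$, $g$, $v$, and $\eta_u$ modulo vectors of the form $I_uv'$. These are the 40 intrinsic components. The other 25 can be shifted to zero. Thus (B.2) depends only on the intrinsic torsion.

We now check the background. At a point where the spin connection of the sphere vanishes, the frame (A.4) has

$$F_{33}=G^{4|45}=-2,\qquad F_{55}=q,\qquad F_{35}=-\lambda\big(2\tfrac{\alpha'}\alpha+\tfrac{\mu'}\mu\big),$$

$$G^{1|24}=-G^{2|14}=\lambda\tfrac{\mu'}\mu,\qquad G^{4|34}=-2G^{4|12}=-2\lambda\big(\tfrac{\alpha'}\alpha-\tfrac{r'}r\big).$$

Take $I_1=-{\sf e}^{23}-{\sf e}^{14}$ and its cyclic images. The form $\frac12(\hat e^2I_1-\hat e^1I_2)$, together with the self-dual part of the spin connection, is a flat ${\rm SU}(2)_R$ connection on the unit sphere. Rotate the frame by the corresponding ${\rm SU}(2)_R$-valued function. By (B.3), this adds

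* ${\rm diag}(1,1,2,0)$ to $y$ and ${\rm diag}(1,1,0,2)$ to $\tilde y$;
* $2\lambda\alpha'/\alpha$ to $b_3$;
* $\lambda\alpha'/\alpha$ to $H^+_{4|12}=H^+_{4|34}$.

The result is $y=\tilde y={\rm diag}(1,1,0,0)$, $b_3=-\lambda\mu'/\mu$ and $\eta_u=\frac12I_ub$. So $\hat p=1$, $\hat q=q$, and all other intrinsic components vanish. This proves (2.4).

The $I_u$ of the main text refer to the rotated frame. Whenever we use individual components such as $w_4$, we refer to (A.4).

## Appendix C: The second variation

Write (2.5) as $E'=UE$. Because (B.2) is insensitive to ${\rm SU}(2)_S$ connections, we may compute the torsion with $D$:

$$F'_{ac}=U_a{}^bU_c{}^dY_{bd}+U_c{}^dD_{bd}U_a{}^b,\qquad G'^{c|ab}=-\tfrac12\epsilon^{abdef}U_d{}^{d'}U_e{}^{e'}(D_{d'e'}U\,U^{-1})_f{}^c .$$

Let $\xi_u=\beta\phi_u-\partial_uw$. At first order,

$$\begin{gathered}\delta\hat p=2s,\qquad\delta\hat q=-8qs+\nabla\!\cdot\! w,\qquad y_0-\tilde y_0=2(1-K)\phi,\\ \theta^+=I_u\big(2\partial_us+\tfrac12\bar D^\dagger\phi_u\big),\qquad\gamma^+=4I_u\partial_us,\qquad a=\varsigma w+4\nabla s,\\ \eta_u=\xi_u+\tfrac12I_u({\rm div}\,\phi-\nabla s),\qquad v=w+2\nabla s+\tfrac23I_u\xi_u .\end{gathered}$$

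Only the singlets are needed at second order:

$$\delta^2\hat p=2s^2+\tfrac12\phi\cdot(1-K)\phi,\qquad \delta^2\hat q=32qs^2-8s\nabla\!\cdot\! w+w\cdot\varsigma w .$$

They multiply $\partial V_{1/2}/\partial\hat p=-8-4q$ and $\partial V_{1/2}/\partial\hat q=q-4$. The first variation integrates to $-8(q-1)(q-2)\int\mu s$, which vanishes at both vacua.

Inserting these expressions into (B.2) and using (3.2)–(3.4), we find

$$\begin{aligned}
V^{(2)}_{ss}&=2|\nabla s|^2+48|\partial_us|^2+(64q^2-72q-32)s^2,\\
V^{(2)}_{s\phi}&=12\nabla s\cdot{\rm div}\,\phi-16\,\partial_us\,\bar D^\dagger\phi_u,\\
V^{(2)}_{\phi\phi}&=\phi\cdot\big[4(1-K)^2-(4+2q)(1-K)+4\beta^\dagger\beta\big]\phi-2|{\rm div}\,\phi|^2-|\bar D^\dagger\phi_u|^2,\\
V^{(2)}_{sw}&=\nabla s\cdot(16q-14+4R)w,\\
V^{(2)}_{\phi w}&=-8\beta\phi_u\cdot\partial_uw+{\rm div}\,\phi\cdot(2-4T)w,\\
V^{(2)}_{ww}&=\tfrac12(\nabla\!\cdot\! w)^2+w\cdot\big[(q+2)\varsigma+6\mathcal C+4RT-\tfrac32-\tfrac52\varsigma^2\big]w .
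\end{aligned}$$

The corresponding terms of $|\Gamma^+|^2+|\Gamma^-|^2+2|\Gamma^0|^2$ are

$$\begin{aligned}
ss:&\quad18|\nabla s|^2+32|\partial_us|^2,\\
s\phi:&\quad-12\nabla s\cdot{\rm div}\,\phi+16\,\partial_us\,\bar D^\dagger\phi_u,\\
\phi\phi:&\quad2|{\rm div}\,\phi|^2+|\bar D^\dagger\phi_u|^2+4|\partial_u\phi_u|^2,\\
sw:&\quad-\nabla s\cdot(6q+6+4R)w,\\
\phi w:&\quad8\beta\phi_u\cdot\partial_uw+{\rm div}\,\phi\cdot(4T+2q-6)w,\\
ww:&\quad\tfrac12\textstyle\sum_u(\nabla\!\cdot\! I_uw)^2+\tfrac12w\cdot\big[q(R-T)+(q-\varsigma)^2\big]w .
\end{aligned}$$

All expressions are understood under the integral. Their sum is (3.8), once we use

$$\varsigma^2=\varsigma+2\mathcal C+2RT,\qquad \|\partial_u\phi_u\|^2=\langle\phi,(\mathcal C+K-K^2)\phi\rangle,$$

and $64q^2-72q-32=20(6q-8)$ for $q=1,2$.

## Appendix D: Zero modes and multiplicities

Write $w_ie^i=W+W_3(dx^5-A_0dz)+(\Psi/f)\,dx^4$, where $W$ is a one-form on the sphere and $A_0=\alpha'/\alpha$. Let ${\sf d}$ be the gradient on the sphere and $\epsilon$ its rotation by $90^\circ$.

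By (A.2), twice the combinations $(dB)^{12}\mp(dB)^{34}$ and their cyclic partners, for $B=w_ie^i$, are

$$X^\mp_3=-\Big(\frac\Psi f\Big)'\pm\frac1f\Big[\frac{r'}r\Psi-A_0(\Psi+{\rm curl}\,W)\Big],\qquad X^\mp_{1,2}=\frac1f\big[A_0\,{\sf d}\Psi\mp\epsilon(W'+A_0\,{\sf d}W_3)\big].\tag{D.1}$$

The $X^-$ are the bulk components of $\beta^\dagger w$, and the $X^+$ are the $\nabla\cdot I_uw$, up to constant factors. Also, $\nabla\cdot w=0$ reads $(\alpha W_3)'=\alpha'\,{\rm div}\,W$.

**The blocks $\mathsf C$.** The equations $X^+=0=\nabla\cdot w$ are solved by powers of $\alpha$.

* For $W=\epsilon\,{\sf d}g$ they read $g'=A_0\Psi$ and $\Psi'=A_0(\Psi+j(j+1)g)$, with exponents $j+1$ and $-j$.
* For $W={\sf d}g$ they read $g'=-A_0W_3$ and $W_3'=-A_0(W_3+j(j+1)g)$, with exponents $j$ and $-j-1$.

For $j=0$ only the exponents $1$ and $-1$ occur, since $g$ drops out. Regularity selects the positive exponents. This gives exactly one block for each $\ell\ge1$, with profile $\alpha^\ell$ and spins $\ell$ and $\ell-1$. The profile is even about an O8 plane, so these blocks are projected out there.

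**The blocks $\mathsf D$.** An element of $\ker\beta$ is orthogonal to every $\beta^\dagger w$. Varying $W_3$ shows that its components $\chi_{1,2}$ form a gradient. Write $\chi_{1,2}={\sf d}P/\alpha$ and $\chi_3=Q/r^2$. Varying $W$ and $\Psi$ gives

$$P'=-\frac{\alpha'}{r^2}Q,\qquad Q'=-k(k+1)\frac{\alpha'r^2}{\alpha^2}P .\tag{D.2}$$

At a wall $P$ is continuous. The jump of $Q$ is arbitrary and determines $\chi_{\rm wall}$.

For $k=0$, $P$ is absent and $Q$ is constant on each interval. The norm $\int\alpha\,r^{-3}Q^2$ diverges at a regular pole, so $Q$ vanishes on the two outer intervals. This leaves the $n-1$ modes (5.1).

For $k\ge1$, the solutions behave as $\chi\sim z^{k-1}$ or $\chi\sim z^{-k-2}$ near a pole, and only the first is normalizable. Starting from the left pole there are $n+1$ parameters, and regularity at the right pole imposes one linear condition.

This condition is non-trivial. By (D.2),

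$$(PQ)'=-\alpha'\Big[\frac{Q^2}{r^2}+k(k+1)\frac{r^2P^2}{\alpha^2}\Big].$$

So a non-zero solution without jumps that is regular at a pole has $P\ne0$ from that pole up to the maximum of $\alpha$. After reflecting $z$ if necessary, $z_n$ lies at or beyond this maximum. The solution generated by a jump at $z_n$ alone has $P(z_n)=0$, so it is not regular on the right. There are therefore exactly $n$ solutions.

On the covering space of (5.2), continuity of $P\ne0$ at the wall makes the unique solution even, with no jump. It survives the projection.

**Physical spins.** The gauge parameters in a block are of three kinds:

* coefficients of $(I_u)_{ij}J_{ij}$, with spins $\ell\otimes1$, present if the block contains a function $\psi$;
* elements of $\mathcal A$;
* elements of $\mathcal W$.

We must discard those with $\mathcal G\Lambda=0$. Such a parameter cannot rescale the frame either. A pure Weyl rescaling $e^{2\sigma}$ of the 7d metric has second variation $-42(M^2+5/L^2)\sigma^2\neq0$, so it is not pure gauge. Hence $\Lambda$ is a symmetry of the background.

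The symmetries are the SU(2) isometries, which lie in $\mathsf B_0$, the abelian gauge symmetries, and the trivial parameters $dB$. The abelian symmetries depend only on the flux quanta. There are $n-1$ of them [19], one in each $\mathsf D_1$.

To count the trivial parameters, use the formulas for $d$ in section 3.1. The map $B\mapsto dB$ is injective on the spin $\ell\pm1$ vectors, where $R\ne T$. On the spin $\ell$ vectors $\varsigma$ is invertible, so modulo $dC$ only $B=\psi e^5$ remains. Its image is non-zero exactly when $\ell\ge1$.

The field $w$ cancels against the parameters in $\mathcal W$. The physical spins are therefore

$$\big[\ell-\ell\otimes1\big]_{\text{if }\psi\text{ is present}}+\sum_k\big[k\otimes1-k\big]+\text{trivial}+\text{symmetries}.$$

For $\ell\ge1$, the values of $k$ and the trivial spins are both $\{\ell+1,\ell,\ell-1\}$ in $\mathsf L_\ell$, both $\{\ell,\ell-1\}$ in $\mathsf B_\ell$, and both $\{\ell-1\}$ in $\mathsf C_\ell$. They are both $\{1\}$ in $\mathsf L_0$, and both empty in $\mathsf B_0$. In $\mathsf D_\ell$ we have $k=\ell-1$ and no trivial parameter. If $\nu=6\ell+4$, the value $k=\ell+1$ is absent by (3.6). This gives table 1.
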